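\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dias}{\operatorname{dias}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{CT}{Theorem 1.1 in \cite{Cer}}
\newtheorem*{LA}{Lemma A}
\newtheorem*{LB}{Lemma B}
\newtheorem*{LC}{Lemma C}
\newtheorem*{three}{Classification in dimension three}
\newtheorem*{invol}{Margulis Lemma up to one involution}
\newtheorem*{canc}{Cancellation estimate}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{The optimal Margulis Lemma for free products}
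\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in the curvature-free Margulis Lemma for manifolds whose fundamental group is a nontrivial free product, with arbitrary torsion. The product of the diastole and the entropy is at least the entropy of $\Z_p*\Z_q$ with its standard generators, where $p$ and $q$ are read off from the orders of the elements in the free factors. This bound is the exact infimum on many connected sums, including all closed orientable non-prime $3$-manifolds without hyperbolic pieces. We deduce that the Margulis Lemma fails for some free products other than $\Z_2*\Z_2$, which answers a question of Cerocchi, and we list the closed orientable non-prime $3$-manifolds on which it fails.
\end{abstract}

\maketitle

\section{Introduction}

By the classical \textit{Margulis Lemma}, a closed $n$-manifold with sectional curvature in $[-1,0)$ has a point at which all non-contractible loops are longer than a positive constant depending only on $n$. This is a lower bound for the \textit{diastole}
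$$\dias(X)=\sup_{x\in\tilde X}\ \inf_{\gamma\in\pi_1(X)\setminus\{\id\}}\tilde d(x,\gamma x),$$
where $(\tilde X,\tilde d)$ is the Riemannian universal covering of $X$. G. Besson, G. Courtois and S. Gallot \cite{BCG} showed that, for suitable fundamental groups, an upper bound for the volume entropy $\Ent(X)$ can take the place of the curvature. F. Cerocchi then treated free products:

\begin{CT}
If $\pi_1(X)$ is a nontrivial free product with no element of order $2$ and $\Ent(X)\leq H$, then $\dias(X)\geq\frac{\log 3}{6H}$.
\end{CT}

Related curvature-free estimates have since been proved for groups acting on trees \cite{CS}, for groups acting on hyperbolic spaces \cite{BCGS}, and for free families of loops \cite{BM}. Cerocchi's constant comes from a lower bound for the growth of free products, and better bounds are available \cite{Mann,BT,LPV}. With the one of \cite{LPV}, his proof gives $\log\frac53$ in place of $\frac16\log3$, and $\log 3$ for torsion-free groups. The proof does not apply in the presence of $2$-torsion, and in \cite[\S5]{Cer} he raises the question whether it is enough to exclude the group $\Z_2*\Z_2$.

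We determine the optimal constant for every type of torsion, and we answer this question. For a nontrivial group $G$, let $o(G)$ be the least order of a nontrivial element; it is a prime or $\infty$. Let $\omega_{p,q}$ be the exponential growth rate of $\Z_p*\Z_q$ with respect to its two standard generators, where $\Z_\infty=\Z$. These numbers are given by equation (\ref{omega}) below; for instance
$$\omega_{2,2}=1,\quad \omega_{2,3}=\sqrt2,\quad \omega_{2,\infty}=\omega_{3,3}=2,\quad \omega_{3,\infty}=\tfrac{1+\sqrt{17}}2,\quad \omega_{\infty,\infty}=3.$$

\begin{thm}\label{MT1}
Let $X$ be a connected Riemannian manifold with $\Ent(X)\leq H$, where $H>0$, and suppose that $\pi_1(X)=A*B$ with $A$ and $B$ nontrivial. Put $p=o(A*B)$. Put $q=o(B)$ if $B$ is not a free group, and $q=p$ if it is. Then
$$\dias(X)\geq\frac{\log\omega_{p,q}}{H}.$$
\end{thm}

Under Cerocchi's hypothesis the constant is at least $\log2$. If $B$ is not free and has no $2$-torsion, the constant is at least $\frac12\log2$, whatever the group $A$ is.

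For a closed manifold $X$ consider the invariant
$$\mu(X)=\inf_g\ \dias(X,g)\cdot\Ent(X,g),$$
where $g$ runs over all Riemannian metrics. It is the best constant in the Margulis Lemma on $X$. By an \textit{aspherical graph manifold} we mean a closed orientable aspherical $3$-manifold which is cut into Seifert pieces by a possibly empty family of disjoint incompressible tori.

\begin{thm}\label{MT2}
Let $n\geq3$ and $k+r\geq 2$. Let $X$ be the connected sum of $r$ copies of $S^1\times S^{n-1}$ and of closed oriented $n$-manifolds $X_1,\dots,X_k$ whose fundamental groups are nontrivial and not free. Assume that each $X_i$ has a fundamental group of subexponential growth or is an aspherical graph manifold. Let $p$ and $q$ be the smallest and the largest of the numbers $o(\pi_1(X_i))$, with $p=q=\infty$ if $k=0$. Then
$$\mu(X)=\log\omega_{p,q}.$$
\end{thm}

So Theorem \ref{MT1} is optimal for every pair $(p,q)$ and in every dimension $n\geq 3$ (Example \ref{optimal}). The case $p=q=2$ answers Cerocchi's question in the negative: $\RP^3\#(S^1\times S^2)$ and $\RP^3\#\RP^3\#\RP^3$ carry metrics with entropy at most $1$ and arbitrarily small diastole. More precisely:

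\begin{three}
Let $X$ be a closed orientable $3$-manifold which is not prime. Then $\mu(X)=0$ if and only if every prime summand of $X$ is $S^1\times S^2$ or has a finite fundamental group of even order, and at least one summand is of the second kind. In all other cases $\mu(X)\geq\frac12\log2$.
\end{three}

In the whole range suggested by Cerocchi a weaker conclusion survives. It follows from his connectedness argument and a theorem of A. Mann.

\begin{invol}
Suppose that $\pi_1(X)$ is a nontrivial free product other than $\Z_2*\Z_2$, and that $\Ent(X)\leq H$ with $H>0$. Then at some point of $X$ the loops of length less than $\frac{\log2}{2H}$ generate a group of order at most $2$.
\end{invol}

The proof of Theorem \ref{MT1} starts, as in \cite{Cer}, from the connectedness of $\tilde X$. Combined with sharp growth estimates for pairs of elements, this gives the constant $\log\omega_{p,p}$, which vanishes for $p=2$. To reach $\log\omega_{p,q}$ we use the \textit{simple} connectedness of $\tilde X$: a small diastole yields a $B$-equivariant map from $\tilde X$ to a graph on which $B$ acts freely, and so forces $B$ to be free. The idea of studying the nerve of a covering by sets of small displacement comes from the work of Anderson, Canary, Culler and Shalen on hyperbolic $3$-manifolds \cite{ACCS,CuSh}. The metrics of Theorem \ref{MT2} are obtained by performing the connected sums inside thin tubes around short loops, and then stretching the walls of the tubes.

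Section 2 fixes the notation. Theorem \ref{MT1} is proved in section 3. Theorem \ref{MT2} and the last two statements are proved in section 4, and section 5 discusses examples. One growth estimate is postponed to the Appendix.

\section{Notations and background}

\begin{defn}
For a finite subset $S$ of a group, let $\beta_S(j)$ be the number of elements of $\langle S\rangle$ of length at most $j$ with respect to $S\cup S^{-1}$. The \textit{growth rate} of $S$ is $\omega(S)=\lim_j\beta_S(j)^{1/j}$.
\end{defn}

Let $2\leq m,m'\leq\infty$. For $i\in\Z_m$ let $|i|$ be the least absolute value of a representative, and put $f_m(z)=\sum_{i\in\Z_m\setminus\{0\}}z^{|i|}$. By the normal form theorem, the growth series of $\Z_m*\Z_{m'}$ is $(1+f_m)(1+f_{m'})/(1-f_mf_{m'})$. Hence
\begin{equation}\label{omega}
f_m(1/\omega_{m,m'})\cdot f_{m'}(1/\omega_{m,m'})=1.
\end{equation}
In particular $\omega_{m,m'}$ is symmetric and nondecreasing in $m$ and $m'$.

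\begin{defn}
The \textit{entropy} of a connected Riemannian manifold $X$ is $\Ent(X)=\liminf_{R\to\infty}\frac1R\log\Vol B(x,R)$, where $B(x,R)$ is a ball of $\tilde X$.
\end{defn}

We need two standard properties.
\begin{itemize}
\item[(E1)] If $S\subset\pi_1(X)$ is finite and $\tilde d(x,sx)\leq l$ for all $s\in S$, then $\log\omega(S)\leq l\cdot\Ent(X)$. Indeed, for small $\varepsilon$ the ball $B(x,jl+\varepsilon)$ contains $\beta_S(j)$ disjoint translates of $B(x,\varepsilon)$.
\item[(E2)] If $X$ is closed, $\Ent(X)=\lim_R\frac1R\log N(R)$, where $N(R)$ is the number of homotopy classes of loops of length at most $R$ at a given point.
\end{itemize}

A nontrivial free product $\Gamma=A*B$ acts on its Bass--Serre tree $T$, whose vertices are the cosets $\gamma A$ and $\gamma B$. The action on edges is free and transitive. We use the following facts, for which see \cite{Serre,LS}.
\begin{itemize}
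\item[(T1)] An element $\gamma\neq\id$ is either \textit{elliptic}, and fixes exactly one vertex, or \textit{hyperbolic}, and translates exactly one line. We call this vertex or line $T(\gamma)$. We have $T(\delta\gamma\delta^{-1})=\delta T(\gamma)$, and $T(\gamma^j)=T(\gamma)$ if $\gamma^j\neq\id$. Nontrivial elements of finite order are elliptic.
\item[(T2)] $\Gamma$ fixes no vertex. It preserves no line unless $\Gamma=\Z_2*\Z_2$.
\item[(T3)] (Kurosh) A subgroup which fixes no vertex is infinite cyclic or a nontrivial free product.
\item[(T4)] (Grushko) If a finitely generated free group $F$ maps onto $G_1*G_2$, then $F=F_1*F_2$ with $F_i$ mapping onto $G_i$.
\end{itemize}
It follows that if $T(s)\neq T(t)$, then $\langle s,t\rangle$ is a free product of two nontrivial cyclic groups. Finally, a free product of finitely many cyclic groups is residually finite. It is therefore Hopfian: its surjective endomorphisms are injective.

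\section{Proof of Theorem \ref{MT1}}

We first describe the pairs and triples of elements of a free product which can have small growth. We then apply this description to the short loops at each point of $X$.

\subsection{Three Lemmas}
The decomposition in the first lemma, together with the lower bound $\frac{1+\sqrt5}2$ when $s^k\neq\id$ and $G\neq\Z_2*\Z_2$, is in the paper of M. Bucher and A. Talambutsa \cite{BT}. We need a bound which depends on the orders of the factors.

\begin{LA}
Let $G=\langle s,t\rangle$ be a free product of two nontrivial cyclic groups, and let $s$ have finite order $m$. Then $G=\langle s\rangle*\langle c\rangle$ and $t=cs^k$ for some $c\in G$ and $k\in\Z$. If $m'$ is the order of $c$, then $\omega(\{s,t\})\geq\omega_{m,m'}$.
\end{LA}

\begin{proof}
We can write $G=\langle a\rangle*\langle b\rangle$ with $s\in\langle a\rangle$. The quotient $(\langle a\rangle/\langle s\rangle)*\langle b\rangle$ is generated by the image of $t$, so $\langle s\rangle=\langle a\rangle$. Write $t=s^it_0s^j$, where the normal form of $t_0$ begins and ends with a syllable in $\langle b\rangle$. The same then holds for every nontrivial power of $t_0$. Thus there is no cancellation between the terms of an alternating product of nontrivial powers of $s$ and $t_0$. As $b\in\langle s,t_0\rangle$, it must be a power of $t_0$. So $t_0$ commutes with $b$, lies in $\langle b\rangle$, and generates it. We take $c=s^it_0s^{-i}$ and $k=i+j$.

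Spell each syllable in $\langle c\rangle$ letter by letter, with its exponent taken in $(-m'/2,m'/2]$. Every element of $G$ then has a unique expression
\begin{equation}\label{nf}
s^{i_0}c^{e_1}s^{i_1}\cdots c^{e_l}s^{i_l},\qquad i_j\in\Z_m,\quad e_j=\pm1,
\end{equation}
and its length with respect to $\{s,c\}$ is $l+\sum|i_j|$. Fix $l$ and the signs $e_j$. Whether a sequence $(i_j)$ occurs in (\ref{nf}) depends only on the set $J=\{0<j<l\;|\;i_j=0\}$. The family $\mathcal J$ of the sets $J$ which occur is closed under taking subsets.

Substituting $c=ts^{-k}$ shows that the length of (\ref{nf}) with respect to $\{s,t\}$ is at most $l+\sum|i_j+\kappa_j|$, where the $\kappa_j\in\Z_m$ depend only on the signs. Let $0<z<1$ and $M=1+f_m(z)$. Summing over the sequences which occur, we get
$$\sum z^{\,l+\sum|i_j+\kappa_j|}=z^lM^{l+1}\cdot\mathbb P(J\in\mathcal J),$$
where $J$ is the random set which contains each $j$ independently with probability $z^{|\kappa_j|}/M$. Replacing all $\kappa_j$ by $0$ can only increase these probabilities, so it can only decrease $\mathbb P(J\in\mathcal J)$. Now sum over $l$ and the signs. On $(0,1)$, the growth series of $G$ for $\{s,t\}$ is at least its growth series for $\{s,c\}$, and the estimate follows.
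\end{proof}

\begin{LB}
Let $G=\langle s,t\rangle$ be a free product of two nontrivial cyclic groups, and let $p\leq o(G)$ be a prime or $\infty$. If $s$ and $t$ have infinite order, then $\omega(\{s,t\})\geq\omega_{p,\infty}$.
\end{LB}

The proof is a count of reduced words, and is given in the Appendix.

\begin{LC}
Let $s_1,s_2,s_3\in A*B$ be elliptic elements whose fixed vertices lie in three different orbits of $G=\langle s_1,s_2,s_3\rangle$. Then $G=\langle s_1\rangle*\langle s_2\rangle*\langle s_3\rangle$. Moreover $\omega(\{s_1,s_2,s_3\})\geq\omega_{p,\infty}$, where $p=o(A*B)$.
\end{LC}

\begin{proof}
Consider the generating triples $(s_1',s_2',s_3')$ of $G$ in which $s_i'$ is conjugate to $s_i$ in $G$. Their fixed vertices $v_1,v_2,v_3$ are distinct. Choose a triple for which the sum of the three distances $d(v_i,v_j)$ is minimal.

Let $h\in\langle s_i'\rangle\setminus\{\id\}$ and $j,k\neq i$. We claim that $[v_i,v_j]$ and $[v_i,hv_k]$ have different first edges. For $j=k$ this holds because $h$ fixes no edge. Suppose that it fails with $j\neq k$. Since $h$ fixes no edge, $[v_i,v_j]$ and $[v_i,v_k]$ then have different first edges, and
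$$d(v_j,hv_k)<d(v_j,v_i)+d(v_i,v_k)=d(v_j,v_k).$$
Replacing $s_k'$ by $hs_k'h^{-1}$ lowers the sum, a contradiction.

Now take $l\geq 1$ and $h_a\in\langle s'_{i_a}\rangle\setminus\{\id\}$ for $1\leq a\leq l$, with $i_a\neq i_{a+1}$. Choose $j\notin\{i_1,i_l\}$. By the claim, the broken geodesic through
$$v_j,\quad v_{i_1},\quad h_1v_{i_2},\quad\dots,\quad h_1\cdots h_{l-1}v_{i_l},\quad h_1\cdots h_lv_j$$
does not backtrack, so $h_1\cdots h_l\neq\id$. Thus $G$ is the free product of the groups $\langle s_i'\rangle\cong\langle s_i\rangle$. By the Hopf property, the natural surjection $\langle s_1\rangle*\langle s_2\rangle*\langle s_3\rangle\to G$ is an isomorphism.

Count the products of elements $s_i^{\pm1}$ in which consecutive indices differ. The growth rate is at least $2=\omega_{2,\infty}$ in all cases. If $p\geq3$ it is at least $4>\omega_{p,\infty}$.
\end{proof}

\subsection{End of the proof}
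Let $\Gamma=A*B$. Since $p\leq q$ and $\omega_{2,2}=1$, we may assume $q\geq3$. In particular $\Gamma\neq\Z_2*\Z_2$. Put $l_0=\frac1H\log\omega_{p,q}$ and, for $x\in\tilde X$,
$$\I(x)=\{\gamma\in\Gamma\setminus\{\id\}\;|\;\tilde d(x,\gamma x)<l_0\}.$$
The condition $\gamma\in\I(x)$ is open in $x$, and $\I(\gamma x)=\gamma\I(x)\gamma^{-1}$. By (E1),
\begin{equation}\label{small}
\omega(S)<\omega_{p,q}\leq\omega_{p,\infty}\qquad\text{for every finite }S\subseteq\I(x).
\end{equation}
We suppose that no $\I(x)$ is empty, and derive a contradiction.

\medskip
\noindent\textit{Step 1: connectedness.} For a vertex or a line $\tau$ of $T$ let
$$U_\tau=\{x\in\tilde X\;|\;T(\gamma)=\tau\text{ for some }\gamma\in\I(x)\}.$$
These open sets cover $\tilde X$, and $\gamma U_\tau=U_{\gamma\tau}$. Suppose that a nonempty $U_\tau$ meets no $U_{\tau'}$ with $\tau'\neq\tau$. Since $\tilde X$ is connected, all these $U_{\tau'}$ are empty. Then $\tau$ is $\Gamma$-invariant, contrary to (T2). Hence \textit{every nonempty $U_\tau$ meets some $U_{\tau'}$ with $\tau'\neq\tau$.}

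\medskip
\noindent\textit{Step 2: pairs of short elements.} Let $s,t\in\I(x)$ with $T(s)\neq T(t)$. By (\ref{small}) and Lemma B one of them, say $s$, has finite order. Apply Lemma A. The orders $m,m'$ are at least $p$, and $\omega_{m,m'}<\omega_{p,q}$. By monotonicity,
\begin{equation}\label{pair}
\langle s,t\rangle=\langle s\rangle*\langle c\rangle,\qquad t=cs^k,\qquad s\text{ and }c\text{ have order less than }q.
\end{equation}
Such pairs exist by Step 1. If $q=p$ this is already a contradiction. From now on, therefore, $B$ is not free and $o(B)=q\geq3$. The elements $s$ and $c$ in (\ref{pair}) then lie in conjugates of $A$.

\medskip
\noindent\textit{Step 3: a colouring of the tree.} Let $\rho:\Gamma\to B$ be the retraction which kills $A$. Give the vertex $\gamma A$ the \textit{colour} $\rho(\gamma)\in B$, and leave the vertices $\gamma B$ uncoloured. An element $\gamma$ multiplies all colours on the left by $\rho(\gamma)$. In particular the conjugates of $A$ preserve colours.

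Call a coloured vertex of a line $\tau$ a \textit{centre} of $\tau$ if the reflection of $\tau$ in this vertex preserves colours. This reflection need not come from an element of $\Gamma$. If $v,v',v''$ are consecutive centres, the reflection in $v'$ permutes the centres, so it exchanges $v$ and $v''$. These two vertices thus have the same colour. Hence \textit{the centres of a line have at most two colours.}

Define $C(\tau)\subseteq B$ as follows. If $\tau$ is a line, $C(\tau)$ is the set of colours of its centres. If $\tau$ is a vertex, $C(\tau)$ consists of its colour, and is empty if it has none. Put
$$C(x)=\bigcup_{\gamma\in\I(x)}C(T(\gamma)).$$
The condition $b\in C(x)$ is open in $x$, and $C(bx)=bC(x)$ for $b\in B$.

\begin{lem}\label{two}
For every $x\in\tilde X$ the set $C(x)$ has one or two elements.
\end{lem}

\begin{proof}
Take any pair $s,t$ as in (\ref{pair}). The vertices $v=T(s)$ and $w=T(c)$ are coloured and distinct. If $s^k=\id$, then $T(t)=w$.

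If $s^k\neq\id$, we claim that $t$ is hyperbolic and that $v$ is a centre of $T(t)$. We have $tv=cv$. Since $c$ fixes no edge, $[v,tv]=[v,w]\cup c[w,v]$. Let $e$ be the first edge of $[v,w]$. The last edge of $[v,tv]$ is $ce$, and the first edge of $t[v,tv]$ is $cs^ke\neq ce$. So the segments $t^j[v,tv]$ form a line, which is $T(t)$. Since $c$ preserves colours, the sequence of colours along $[v,tv]$ is a palindrome. Since $t$ preserves colours, this sequence is repeated along the whole line. This proves the claim.

In both cases $C(T(s))$ and $C(T(t))$ are nonempty. By Step 1, it follows that $C(\tau)\neq\varnothing$ whenever $U_\tau\neq\varnothing$. So $C(x)\neq\varnothing$.

Suppose that $\I(x)$ contains a hyperbolic element $t$. By Step 2 and the claim, for every $s\in\I(x)$ either $T(s)=T(t)$ or $T(s)$ is a centre of $T(t)$. So $C(x)=C(T(t))$, which has at most two elements.

Suppose finally that all elements of $\I(x)$ are elliptic, and that three of them fix vertices of three different colours. They lie in conjugates of $A$, so the group they generate preserves colours. Lemma C applies, and contradicts (\ref{small}).
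\end{proof}

\noindent\textit{Step 4: simple connectedness.} Let $K$ be the complete graph with vertex set $B$. Left multiplication gives a free action of $B$ on $K$, because an element which reversed an edge would have order $2$.

Let $\pi:\tilde X\to Z=\tilde X/B$ be the projection. The open set $V=\{x\;|\;\id\in C(x)\}$ projects onto $Z$, since no $C(x)$ is empty. Choose a locally finite partition of unity $(\psi_\alpha)$ on $Z$, subordinate to open sets $O_\alpha$ over which $\pi$ has sections $\sigma_\alpha:O_\alpha\to V$. For $x\in\pi^{-1}(O_\alpha)$ define $b_\alpha(x)\in B$ by $x=b_\alpha(x)\,\sigma_\alpha(\pi x)$. Then $b_\alpha$ is locally constant and $B$-equivariant, and $b_\alpha(x)\in C(x)$. By Lemma \ref{two}, the barycentric formula
$$f(x)=\sum_\alpha\psi_\alpha(\pi x)\,b_\alpha(x)$$
defines a continuous $B$-equivariant map $f:\tilde X\to K$.

Both $\tilde X\to Z$ and $K\to K/B$ are regular coverings with group $B$, and $\tilde X$ is simply connected. By equivariance, the composition
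$$B=\pi_1(Z)\longrightarrow\pi_1(K/B)\longrightarrow B$$
is the identity. So $B$ embeds in the fundamental group of a graph, and is free. This contradiction shows that some $\I(x)$ is empty, and Theorem \ref{MT1} follows. \qed

\section{Proof of Theorem \ref{MT2} and Applications}

\subsection{Proof of Theorem \ref{MT2}}
Put $p_i=o(\pi_1(X_i))$ and $h_0=\log\omega_{p,q}$. The inequality $\mu(X)\geq h_0$ is Theorem \ref{MT1}, with $B=\pi_1(X_i)$ for an index such that $p_i=q$, or with $B=\Z$ if $k=0$.

For the opposite inequality we use a lemma which reduces the entropy of a manifold to that of its pieces. It is a variant of the collapsing construction of I. Babenko and S. Sabourau \cite{BS}, who consider pieces of subexponential growth. Let $Y$ be a compact connected domain with smooth boundary in $(X,g)$, and let $y\in Y$. Let $N_Y(R)$ be the number of elements of $\pi_1(X,y)$ represented by loops \textit{in $Y$} of length at most $R$. Put $h(Y)=\limsup_R\frac1R\log N_Y(R)$.

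\begin{lem}\label{stretch}
Let $Y_1,\dots,Y_N$ be such domains in a closed $n$-manifold $(X,g)$. Let $\varphi_1,\dots,\varphi_N\geq0$ be smooth functions with no common zero, such that $\varphi_j$ vanishes outside $Y_j$. Then the metrics $g_L=g+L^2\sum_jd\varphi_j^2$ satisfy
$$\limsup_{L\to\infty}\Ent(X,g_L)\leq\max_jh(Y_j).$$
\end{lem}

\begin{proof}
After multiplying the $\varphi_j$ by a constant, we have $\max_j\varphi_j\geq2$ everywhere. Fix $h>\max_jh(Y_j)$ and let $L>2$. The constants below do not depend on $L$. Each $Y_j$ has finite intrinsic diameter. So the paths in $Y_j$ of $g$-length at most $R$ with given endpoints fall into at most $C_1e^{hR}$ homotopy classes in $X$. Since $g_L\leq C_2L^2g$, there is a set $P$ of at most $C_3L^n$ points which is $1$-dense for $g_L$.

A loop of $g_L$-length at most $aL$ based in $P$, with $a$ an integer, is homotopic to a concatenation of $a$ paths of $g_L$-length at most $L+2$ with endpoints in $P$. Along such a path each $\varphi_j$ varies by at most $(L+2)/L<2$. So the path stays in a domain $Y_j$ which depends only on its initial point. Its $g$-length is at most $L+2$. The loops therefore fall into at most $(C_1C_3L^ne^{h(L+2)})^a$ classes. By (E2),
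$$\Ent(X,g_L)\leq\frac{\log(C_1C_3L^n)+h(L+2)}L,$$
and the right-hand side tends to $h$.
\end{proof}

Note that a path along which all the $\varphi_j$ are constant has the same length for $g$ and for $g_L$.

We now construct the metrics. If $k=0$, we regard one copy of $S^1\times S^{n-1}$ as $X_1$, with $p_1=\infty$; the construction does not use that $\pi_1(X_i)$ is not free. So let $k\geq1$, and number the summands so that $p_1=p$. Fix $\varepsilon>0$.

\medskip
\noindent\textit{Step 1: the summands.} Each $X_i$ has a metric $g_i$ such that
\begin{itemize}
\item[$(*)$] $\Ent(X_i,g_i)\leq h_0+\varepsilon$, $\dias(X_i,g_i)<1$, and some loop of length less than $1$ represents an element of order $p_i$.
\end{itemize}
If $\pi_1(X_i)$ has subexponential growth, every metric has zero entropy, and it suffices to scale one down.

For an aspherical graph manifold this is a form of the collapse of \cite{CG}, and we deduce it from Lemma \ref{stretch}. Choose collars $T^2\times[-1,1]$ of the cutting tori in which the Seifert fibres lie in the level tori. As domains $Y_j$ take these collars, with $\varphi_j$ a function of the last coordinate, and finitely many fibred solid tori in the interiors of the pieces, with $\varphi_j$ constant on fibres. All $h(Y_j)$ vanish, and all $\varphi_j$ are constant on every fibre. The fibres have bounded length and are non-contractible (see \cite[Lemma 3.2]{Scott}). So as $L\to\infty$ the diastole stays bounded while the entropy tends to $0$. Since $\pi_1(X_i)$ is torsion-free, a rescaling gives $(*)$.

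\medskip
\noindent\textit{Step 2: the tubes.} We choose $k-1+r$ pairs of loops, all of them copies of the loops given by $(*)$. For each $i\geq2$ there is a pair with one loop in $X_1$ and one in $X_i$. The other $r$ pairs have both loops in $X_1$. As $n\geq3$, a small perturbation makes all these loops smooth, embedded and disjoint, still of length less than $1$.

By orientability they have disjoint tubular neighbourhoods $\R/\Z\times\{|z|\leq\eta_0\}$, with coordinates $(\theta,z)$ and $z\in\R^{n-1}$. Take $\theta$ proportional to arc length on the core, $z$ equal to twice the normal coordinate, and $\eta_0$ small. Then $g_i\leq d\theta^2+|dz|^2$ on each tube.

By general position, each point of $X_i$ outside the open tubes lies on a non-contractible loop of length less than $1$ which misses the cores. By compactness, for all small $\eta<\eta_0/5$ these loops can be chosen to miss the sets $\{|z|\leq5\eta\}$. Replace $g_i$ by a pointwise convex combination of $g_i$ and $d\theta^2+|dz|^2$, equal to $g_i$ outside the sets $\{|z|\leq5\eta\}$ and to $d\theta^2+|dz|^2$ on the sets $\{|z|\leq4\eta\}$. The new metric is at least $g_i$, and all circles $z=\mathrm{const}$ have length at most $1$.

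For each pair, remove from both tubes the ball of radius $\eta$ around $(0,0)$, and glue the two boundary spheres compatibly with the orientations. The resulting manifold is $X$. Call \textit{neck} the union of the two shells between the radii $\eta$ and $2\eta$. Smooth the metric in the interior of each neck, using a fixed model scaled by $\eta$. This gives a metric $g$ on $X$ whose necks have intrinsic diameter $O(\eta)$.

\medskip
\noindent\textit{Step 3: stretching.} Let $Y_i$ be $X_i$ with the sets $\{|z|<2\eta\}$ removed. For each pair $e$, let $Y_e$ be the connected sum of its two tubes $\{|z|\leq4\eta\}$. Choose functions $\varphi_i,\varphi_e$ for these domains as in Lemma \ref{stretch}, which depend only on $|z|$ on the walls $\{2\eta\leq|z|\leq4\eta\}$ and are locally constant elsewhere. Let $g_L$ be the resulting metrics.

The loops chosen in Step 2, and the circles $z=\mathrm{const}$ with $|z|\geq2\eta$, are non-contractible in $X$ and have $g_L$-length at most $1$. Every remaining point is at $g_L$-distance $O(\eta)$ from a circle with $|z|=2\eta$. Thus, uniformly in $L$,
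$$\dias(X,g_L)\leq1+O(\eta).$$

On $Y_i$ we have $g\geq g_i$. Moreover, loops of $Y_i$ which are homotopic in $X_i$ are homotopic in $X$, because $n\geq3$. So $h(Y_i)\leq\Ent(X_i,g_i)\leq h_0+\varepsilon$.

Map $Y_e$ to a wedge of two circles of length $1$, one for each tube, as follows. The neck and the parts $|\theta|\leq2\eta$ go to the vertex. On the rest of each tube the map is $\theta\mapsto\frac{\theta-2\eta}{1-4\eta}$. This map is $(1-4\eta)^{-1}$-Lipschitz, and by van Kampen's theorem it is an isomorphism on fundamental groups. So a loop of length at most $R$ in $Y_e$, based in the neck, is a word of length at most $R/(1-4\eta)$ in the two generators. In $\pi_1(X)$ these generators have orders $p$ and $p_i$ for some $i$, so they generate a quotient of $\Z_p*\Z_{p_i}$. Hence
$$h(Y_e)\leq\frac{\log\omega_{p,p_i}}{1-4\eta}\leq\frac{h_0}{1-4\eta}.$$
By Lemma \ref{stretch},
$$\mu(X)\leq(1+O(\eta))\cdot\max\Big\{h_0+\varepsilon,\ \frac{h_0}{1-4\eta}\Big\}.$$
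Letting $\eta\to0$ and then $\varepsilon\to0$ gives $\mu(X)\leq h_0$. \qed

\subsection{Applications}

\begin{proof}[Proof of the classification in dimension three]
A prime summand other than $S^1\times S^2$ is irreducible. By the sphere theorem and the Poincar\'e conjecture, either its fundamental group is finite and nontrivial, or it is aspherical. In the second case its fundamental group is torsion-free and not free.

If all summands are $S^1\times S^2$, Theorem \ref{MT1} gives $\mu(X)\geq\log3$. If some summand is aspherical or has a fundamental group of odd order, take this group as $B$. Then $q\geq3$ and $\mu(X)\geq\log\omega_{2,3}=\frac12\log2$. In the remaining case Theorem \ref{MT2} applies with $p=q=2$, and $\mu(X)=0$.
\end{proof}

By geometrization, Theorem \ref{MT2} also gives the exact value of $\mu(X)$ for every closed orientable non-prime $3$-manifold without hyperbolic pieces.

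\begin{proof}[Proof of the Margulis Lemma up to one involution]
By \cite[Theorem 4]{Mann}, every finite generating set of a nontrivial free product other than $\Z_2*\Z_2$ has growth rate at least $\sqrt2$. Define $\I(x)$ as in section 3, with $l_0=\frac{\log2}{2H}$. Suppose that every $\langle\I(x)\rangle$ has at least three elements.

Let $S\subseteq\I(x)$ be a finite set such that $\langle S\rangle$ has at least three elements. By (E1), $\omega(S)<\sqrt2$. So by (T3) either $\langle S\rangle$ fixes a unique vertex, or it fixes none and is isomorphic to $\Z$ or $\Z_2*\Z_2$. In the second case it has a subgroup of index at most $2$ generated by a hyperbolic element. It then preserves a unique line, and its vertex stabilizers have order at most $2$. Let $\tau(S)$ be this vertex or line.

If $S\subseteq S'$ are two such sets, this description shows that $\tau(S)=\tau(S')$. So $\tau(S)$ depends only on $x$. It is locally constant in $x$ and equivariant, hence constant and invariant under $\pi_1(X)$. This contradicts (T2).
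\end{proof}

\section{Examples and Counterexamples}

\begin{exmp}[Optimality]\label{optimal}
Suppose that $\pi_1(X)=G_1*\cdots*G_k*F_r$, with $k\geq1$ and $k+r\geq2$, where $F_r$ is free of rank $r$ and the $G_i$ are nontrivial, freely indecomposable and not infinite cyclic. Put $p_i=o(G_i)$. Theorem \ref{MT1} applies with $p=\min p_i$ and $q=\max p_i$.

No better bound depends only on $p_1,\dots,p_k$, on $r$ and on the dimension $n\geq3$. Indeed, apply Theorem \ref{MT2} with $\pi_1(X_i)=\Z_{p_i}$ if $p_i<\infty$, and with $X_i$ a torus if $p_i=\infty$. For $n=3$ we use lens spaces. For $n\geq4$ every finitely presented group is the fundamental group of a closed orientable $n$-manifold.
\end{exmp}

\begin{exmp}[Failure of the Margulis Lemma]
The manifolds
$$\RP^3\#(S^1\times S^2),\qquad\RP^3\#\RP^3\#\RP^3,\qquad\RP^3\#L(4,1)$$
have $\mu=0$, although their fundamental groups have exponential growth. In the proof of Theorem \ref{MT2}, the image of each $\pi_1(Y_i)$ in $\pi_1(X)$ is finite, the image of each $\pi_1(Y_e)$ is dihedral, and the long walls between them are filled with short loops of order $2$. The first manifold shows that it is not enough for one of the two factors to be torsion-free. By contrast, $\mu(\RP^3\#L(3,1))=\frac12\log2$ and $\mu(\RP^3\#T^3)=\log2$.
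\end{exmp}

\begin{exmp}[Free factors]
The distinction between free and non-free $B$ in Theorem \ref{MT1} matters for odd torsion too:
$$\mu\big(L(3,1)\#(S^1\times S^2)\big)=\log2,\qquad\mu\big(L(3,1)\#T^3\big)=\log\tfrac{1+\sqrt{17}}2.$$
The number of summands plays no role. For every $r\geq2$, the connected sum of $r$ copies of $S^1\times S^2$ has $\mu=\log3$.
\end{exmp}

\begin{rmk}
In the upper bound of Theorem \ref{MT2}, the hypothesis on the summands is used only to obtain $(*)$. For summands which do not satisfy $(*)$ we have only the lower bound of Theorem \ref{MT1}. In particular, if all the factors $G_i$ contain involutions, the numbers $p_i$ and $r$ give no positive bound, and we do not decide when other properties of the $G_i$ give one. We also do not claim that the constant in the Margulis Lemma up to one involution is optimal.
\end{rmk}

\section*{Appendix}

We prove Lemma B. Let $F$ be the free group on $s,t$, and let $|\cdot|$ be the word length in $F$. Call an unordered pair of elements of $F$ \textit{standard} if it is obtained from $\{s,t\}$ by finitely many moves $\{x,y\}\mapsto\{xy,y\}$. A standard pair is a basis made of positive words. Unless it is $\{s,t\}$, its two words have different lengths.

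\textit{Every basis of $F$ becomes standard after a simultaneous conjugation, inversion of some of its elements, and possibly the replacement of $s$ by $s^{-1}$.} Indeed, its matrix in $GL_2(\Z)$ can be made nonnegative by changing the signs of rows and columns, because the product of its four entries is nonnegative. By the Euclidean algorithm, a nonnegative matrix in $GL_2(\Z)$ is the matrix of a standard pair. By Nielsen's theorem \cite[Proposition I.4.5]{LS}, two ordered bases of $F$ with the same matrix are conjugate.

We need an explicit case of bounded cancellation \cite{Coo}.

\begin{canc}
Let $\{x,y\}$ be a standard pair. Suppose that the reduced expression of $g\in F$ in the basis $\{x,y\}$ contains a positive word $P$. Write $P$ in the letters $s,t$ and delete its last $|x|+|y|-2$ letters. What remains is a subword of the reduced expression of $g$ in $s,t$.
\end{canc}

\begin{proof}
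We use induction on the number of moves, the case of no move being clear. Let $x=x_0y$ with $\{x_0,y\}$ standard, and substitute $x_0y$ for $x$ in $g$. The exponent of $y$ between two consecutive letters $x^{\pm1}$ of opposite signs does not change. So no letter $x_0^{\pm1}$ cancels, and the rewritten word $P$ survives, except possibly for one letter $y$ at its right end. By induction, passing to $s,t$ costs at most $|x_0|+|y|-2$ further letters at that end. The total is at most $|x_0|+2|y|-2=|x|+|y|-2$.
\end{proof}

\begin{proof}[Proof of Lemma B]
If $p=\infty$, then $G$ is free of rank two. By the Hopf property $\{s,t\}$ is a basis, and its growth rate is $3$.

Let $p=2$. The group $G$ acts on a tree with trivial edge stabilizers and finite vertex stabilizers. The elements $s$ and $t$ are hyperbolic, and their axes differ because $G$ is not cyclic. Two hyperbolic automorphisms of a tree with different axes generate a free monoid, after possibly inverting one or both of them \cite[\S3]{BT}. So $\omega(\{s,t\})\geq2=\omega_{2,\infty}$.

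Now let $p=2\nu+1$ with $\nu\geq1$, and let $\pi:F\to G$ be the natural surjection. We shall find at most four words such that $\pi$ is injective on the reduced words avoiding them.

\medskip
\noindent\textit{Step 1: a minimal basis.} By (T4) there is a basis $\{u,v\}$ of $F$ with $G=\langle\pi u\rangle*\langle\pi v\rangle$. Choose one for which the sum of the cyclically reduced lengths is minimal. The normalizations above preserve these properties, so we may assume that $\{u,v\}$ is standard. If $\{u,v\}=\{s,t\}$, then $G$ is free on $s,t$ and the growth rate is $3$. Otherwise let $|u|<|v|$.

Let $m\geq p$ be the order of $\pi u$, and suppose first that $m<\infty$. Then $|u|\geq2$, since $s$ and $t$ have infinite order in $G$. Undoing the last moves, we find
$$v=wu^k,\qquad k\geq1,\qquad\{u,w\}\text{ standard},\qquad|w|<|u|.$$
The basis $\{u,wu^{k-m}\}$ has the same image in $G$ as $\{u,v\}$. By minimality $|k-m|\geq k$, that is, $k\leq m/2$. Hence $k+\nu<m$.

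\medskip
\noindent\textit{Step 2: injectivity.} Let $\mathcal L$ be the set of $g\in F$ such that
\begin{itemize}
\item[(a)] the reduced expression of $g$ in $\{u,w\}$ does not contain $u^{\pm(\nu+1)}$;
\item[(b)] the reduced expression of $g$ in $\{u,v\}$ does not contain $v^{\pm(\nu+1)}$.
\end{itemize}
We claim that $\pi$ is injective on $\mathcal L$. Let $g=u^{i_0}w^{e_1}u^{i_1}\cdots w^{e_l}u^{i_l}\in\mathcal L$ be reduced, with $e_j=\pm1$ and $|i_j|\leq\nu$. Substituting $w=vu^{-k}$ gives
$$g=u^{i_0+\kappa_0}v^{e_1}u^{i_1+\kappa_1}\cdots v^{e_l}u^{i_l+\kappa_l}.$$
Here $\kappa_j\in\{0,\pm k\}$ depends only on the signs, and $\kappa_j=0$ when $e_j=-e_{j+1}$. So this expression is reduced too. Since $|i_j+\kappa_j|<m$, every nontrivial $u$-syllable has nontrivial image in $G$. By (b) the $v$-syllables have exponents in $[-\nu,\nu]$, and these exponents are distinct modulo the order of $\pi v$. The normal form of $\pi g$ therefore determines $l$, the signs $e_j$, and the $i_j+\kappa_j$ modulo $m$. It then determines the $i_j\in[-\nu,\nu]$, which proves the claim.

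Let $U$ be the prefix of $u^{\nu+1}$ and $V$ the prefix of $v^{\nu+1}$ with
$$|U|=\nu|u|-|w|+2,\qquad|V|=\nu|v|-|u|+2.$$
Both lengths are at least $2\nu+1$. By the Cancellation estimate, applied to $g$ and $g^{-1}$, every reduced word in $s,t$ which avoids $\mathcal W=\{U^{\pm1},V^{\pm1}\}$ belongs to $\mathcal L$.

If $m=\infty$, condition (b) alone ensures injectivity, and we take $\mathcal W=\{V^{\pm1}\}$.

\medskip
\noindent\textit{Step 3: counting.} Let $\lambda=\omega_{p,\infty}\geq 2$. Equation (\ref{omega}) reads $(\lambda-1)^2=4(1-\lambda^{-\nu})$, that is,
$$3-\lambda=\frac{4\lambda^{-\nu}}{\lambda+1}.$$
Let $c_j$ be the number of reduced words of length $j$ avoiding $\mathcal W$, with $c_j=0$ for $j<0$. By Step 2 it suffices to prove that $c_{j+1}\geq\lambda c_j$ for all $j$, which we do by induction. Each such word has at least three reduced extensions by one letter, and an extension is lost only if it ends with a word of $\mathcal W$. With the induction hypothesis this gives
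$$c_{j+1}\geq3c_j-\sum_{W\in\mathcal W}c_{j+1-|W|}\geq(3-\sigma)\,c_j,\qquad\text{where }\sigma=\sum_{W\in\mathcal W}\lambda^{1-|W|}.$$
So we are done if $\sigma\leq3-\lambda$.

If $\nu\geq2$, then $\sigma\leq4\lambda^{-2\nu}\leq3-\lambda$, because $\lambda^\nu\geq\lambda+1$.

If $\nu=1$, then $\lambda=\frac{1+\sqrt{17}}2$ and $3-\lambda>0.43$. If $m=\infty$, or if one of $U,V$ has length at least $4$, then $\sigma\leq2\lambda^{-2}+2\lambda^{-3}<0.43$.

There remains the case $\nu=1$ and $|U|=|V|=3$. Then $|v|-|u|=|u|-|w|=1$, which forces $k=1$ and $|w|=1$. Up to exchanging $s$ and $t$, we have $w=t$, $u=st$ and $v=tst$. So $U=sts$ and $V=tst$, and the four words of $\mathcal W$ begin with four different letters. A lost extension of length $j+1$ is therefore determined by its first $j-1$ letters. Since $1/\lambda<0.43$, we get
$$c_{j+1}\geq3c_j-c_{j-1}\geq(3-1/\lambda)\,c_j\geq\lambda c_j,$$
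which completes the induction.
\end{proof}

\end{document}
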